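\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zm}[1]{\Z/#1\Z}
\newcommand{\case}[1]{\smallskip\noindent\emph{Case #1.}\ }

\title[Permutations which destroy arithmetic progressions]{A Shorter Proof of Hegarty's Conjecture on Permutations which Destroy Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hegarty conjectured that, unless $n$ is $2$, $3$, $5$ or $7$, some permutation of $\Zm{n}$ sends no nontrivial three-term arithmetic progression to a progression. Elkies and Swaminathan settled the prime case. Sawhney and Stoner obtained the rest using the Weil bound and computer searches over several thousand moduli. We give a shorter route from the prime case to the full conjecture, with no character sums and no computer search. The parameters in our constructions come from the pigeonhole principle, and all of the finite data is printed here and can be checked by hand.
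\end{abstract}

\maketitle

\section{Background}

The following notion goes back to Hegarty \cite{H}.

\begin{defn}
A triple $(a_1,a_2,a_3)$ in an abelian group is an \emph{arithmetic progression}, or AP, if $a_1-2a_2+a_3=0$. It is \emph{trivial} if $a_1=a_2=a_3$. A map between abelian groups \emph{preserves} an AP if it sends it to an AP, and is \emph{AP-destroying} if it preserves only trivial ones.
\end{defn}

In particular, $(a,a+n/2,a)$ is a nontrivial AP in $\Zm{n}$ when $n$ is even. Hegarty found that $\Zm{n}$ has no AP-destroying permutation for $n=2,3,5,7$, and predicted that there are no other exceptions.

\begin{conj}[\cite{H}]
The group $\Zm{n}$ has an AP-destroying permutation whenever $n\notin\{2,3,5,7\}$.
\end{conj}

Hegarty and Martinsson \cite{HM} confirmed this for all $n$ beyond a bound of about $1.4\times10^{14}$. Elkies and Swaminathan then dealt with the primes by modifying the map $x\mapsto 1/x$.

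\begin{thm}[{\cite[Theorem 2]{ES}}]\label{prime}
For every prime $p\ge11$, the group $\Zm{p}$ has an AP-destroying permutation.
\end{thm}

Taking this as their starting point, Sawhney and Stoner \cite{SS} proved the whole conjecture. Our purpose is to give a simpler proof of their theorem.

\begin{thm}\label{main}
If $n$ is a positive integer other than $2,3,5,7$, then $\Zm{n}$ has an AP-destroying permutation.
\end{thm}

Like \cite{SS}, we quote Theorem \ref{prime} for prime orders. Its proof uses Hasse's bound and a computer check, and we do not simplify it. Everything else is proved below.

The work lies in the orders $2p,3p,5p,7p$ and in thirty small orders, the largest being $343$. In \cite{SS} there are four constructions, subject to as many as six quadratic character conditions. The Weil bound supplies their parameters for large $p$. Computer searches supply parameters for primes up to $21000$, and permutations for the needed orders up to $2500$. We use two constructions, each with at most two such conditions, and the pigeonhole principle meets these for every $p\ge11$. Most of the small orders follow from one lemma on exchanging digits.

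Several ingredients are borrowed. The use of inversion comes from \cite{ES}. From \cite{SS} we take the idea of scaling the inversion differently on different cosets, the resulting discriminants, and the idea of moving exceptional points to other cosets. In particular, the construction in Section \ref{sec23} is a variant of their permutations $\pi_2$ and $\pi_3$. Smaller debts are noted where they occur.

\section{Preliminary Reductions}

If a quantity $f$ takes the values $f_1,f_2,f_3$ on the terms of a triple, we write $\Delta f=f_1-2f_2+f_3$. We identify an AP with its reverse, and we count $0$ as a square. We often use the fact that, in a group of odd order, an AP with two equal terms is trivial.

We begin with a result of Hegarty \cite[Lemma 3.5]{H}.

\begin{thm}\label{product}
If $\Zm{m}$ and $\Zm{k}$ have AP-destroying permutations, then so does $\Zm{mk}$.
\end{thm}

\begin{proof}
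Call the permutations $\sigma$ and $\tau$, and regard $\sigma$ as permuting $\{0,\dots,m-1\}$. Put $\pi(x+mw)=\sigma(x)+m\tau(w)$ for $0\le x<m$ and $w\in\Zm{k}$. Along a preserved AP, reduction modulo $m$ shows that $x$ is constant. The values of $w$ then form an AP preserved by $\tau$, so $w$ is constant too.
\end{proof}

This gives the same reduction as in \cite{H,SS}.

\begin{lemma}\label{reduce}
Theorem \ref{main} follows from its special cases $n=p,2p,3p,5p,7p$, where $p\ge11$ is prime, together with the thirty cases in which $n$ is a product of two or three primes from $\{2,3,5,7\}$, repetitions allowed.
\end{lemma}

\begin{proof}
The case $n=1$ is vacuous. Otherwise, count with multiplicity the prime factors of $n$ that are at most $7$. If there are two or more, group them in twos and threes. If there is exactly one, pair it with a larger prime factor. Leave all other prime factors alone, and apply Theorem \ref{product}.
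\end{proof}

The next lemma collects what we need to know about inversion.

\begin{lemma}\label{invert}
Let $p\ge5$ be prime and let $\alpha,\beta,\gamma,x_1,x_2,x_3\in\Zm{p}$ be nonzero. Suppose that $(x_1,x_2,x_3)$ and $(\alpha/x_1,\beta/x_2,\gamma/x_3)$ are both APs.
\begin{enumerate}
\item[(a)] If $\alpha=\beta=\gamma$, then $x_1=x_2=x_3$.
\item[(b)] If $(\alpha,\beta,\gamma)$ is $(1,t,1)$, $(t,1,t)$ or $(t,1,1)$, then respectively $t(t-1)$, $1-t$ or $(t-1)(t-9)$ is a square.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x_1=x_2(1-r)$ and $x_3=x_2(1+r)$. Clearing denominators gives
\[2\beta r^2+(\alpha-\gamma)r+(\alpha-2\beta+\gamma)=0.\]
In (a) this says that $r=0$. In (b) the three discriminants are $16t(t-1)$, $16(1-t)$ and $(t-1)(t-9)$.
\end{proof}

The following count takes the place of the Weil bound. It resembles the argument used in \cite{HM} to find two consecutive nonsquares.

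\begin{lemma}\label{count}
Let $p\ge5$ be prime. There are at least $(p-1)/2$ values $t\in\Zm{p}$ for which $t(t-1)$ is a nonsquare. For one of them $1-t$ is also a nonsquare, and for one of them $(t-1)(t-9)$ is also a nonsquare.
\end{lemma}

\begin{proof}
For a nonsquare $z$ put $t=z/(z-1)$. Distinct $z$ give distinct $t$, and
\[t(t-1)=\frac{z}{(z-1)^2},\qquad 1-t=\frac1{1-z},\qquad (t-1)(t-9)=\frac{9-8z}{(z-1)^2}.\]
Each of the permutations $z\mapsto1-z$ and $z\mapsto9-8z$ sends both $0$ and $1$ to squares. The images of the other $(p-3)/2$ squares cannot cover all $(p-1)/2$ nonsquares. So each permutation sends some nonsquare to a nonsquare.
\end{proof}

In the next two sections we identify $\Zm{mp}$ with $\Zm{m}\times\Zm{p}$. For a point $(i,x)$ we call $i$ its \emph{row}, and we write $y$ for the second coordinate of its image. Along a preserved AP, both $x$ and $y$ form APs modulo $p$. A point is \emph{special} if $xy=0$ and \emph{ordinary} otherwise. Given a parameter $t\in\Zm{p}$, we put
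\[c_0=t,\qquad c_i=1\quad(i\ne0).\]
In both constructions every ordinary point has $xy=c_i$.

\section{AP-Destroying Permutations for $\Zm{2p}$ and $\Zm{3p}$}\label{sec23}

Let $m\in\{2,3\}$ and let $p\ge5$ be prime. Given nonzero $s,t\in\Zm{p}$, put $s_0=s$ and $s_i=1$ for $i\neq0$, and define
\[
\pi(i,x)=\begin{cases}
(i+1,\ c_{i+1}/s_{i+1}) & x=0,\\
(i+1,\ 0) & x=s_i,\\
(i,\ c_i/x) & \text{otherwise.}
\end{cases}
\]
In each row, the first two lines supply exactly the two values missed by the third, so $\pi$ is a permutation. Ordinary points stay in their rows, and special points move to the next row.

\begin{lemma}\label{two-three}
Suppose that $t(t-1)$ is a nonsquare and $s\notin\{0,1,t\}$. If $m=3$, suppose also that $(t-1)(t-9)$ is a nonsquare. If $m=2$, suppose also that $1-t$ is a nonsquare and $s\notin\{4,4t,\frac14,\frac t4\}$. Then $\pi$ is AP-destroying.
\end{lemma}

\begin{proof}
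Suppose that a nontrivial AP is preserved. Its rows are all equal, or they have the form $(i,i+1,i)$ with $m=2$, or they are all distinct with $m=3$.

\case{1}All terms are ordinary. By Lemma \ref{invert}(a), the rows are not all equal. The multipliers $c_i$ are therefore $(1,t,1)$ or $(t,1,t)$ if $m=2$, and $(1,t,1)$ or $(t,1,1)$ if $m=3$. This contradicts Lemma \ref{invert}(b).

\case{2}All terms are special. Two of them have $x=0$ or two of them have $y=0$, and then the same holds for all three. Each row has only one point of each kind, so the rows are not all equal, and hence every row occurs. If $x=0$ throughout, then $y$ takes exactly two values, $1$ and $t/s$. If $y=0$ throughout, then $x$ takes exactly two values, $1$ and $s$. But no AP modulo $p$ takes exactly two values.

\case{3}Both ordinary and special terms occur. The amounts by which the three rows move form a nonconstant AP modulo $m$ with values in $\{0,1\}$. This forces $m=2$. It also forces the ends, which lie in a common row $i$, to be both ordinary or both special.

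If the ends are ordinary, write them as $(i,x\pm r)$. The middle term then has $y=c_ix/(x^2-r^2)$. This is impossible, because at a special point exactly one of $x,y$ vanishes.

If the ends are special, they are distinct, since otherwise the middle term would share their $x$ and $y$ and be special. So they are $(i,0)$ and $(i,s_i)$. The middle term then has
\[xy=\frac{s_i}{2}\cdot\frac{c_{i+1}}{2s_{i+1}}\in\Bigl\{\frac s4,\ \frac t{4s}\Bigr\}.\]
By the choice of $s$ this is neither $1$ nor $t$, so the middle term is not ordinary, a contradiction.
\end{proof}

\begin{lemma}\label{exist23}
Such $s$ and $t$ exist if $m=3$ and $p\ge5$, and if $m=2$ and $p=5$ or $p\ge11$.
\end{lemma}

\begin{proof}
Lemma \ref{count} provides $t$. At most three values of $s$ are then forbidden when $m=3$, and at most seven when $m=2$. For $m=2$ and $p=5$, take $t=-1$ and $s=2$.
\end{proof}

\section{AP-Destroying Permutations for $\Zm{5p}$ and $\Zm{7p}$}

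Let $m\in\{5,7\}$ and let $p\ge11$ be prime. This time we invert both coordinates. Write $\bar\imath$ for the inverse of $i$ modulo $m$, with $\bar0=0$. Let $\tau$ be the following bijection from the residues other than $1$ to the residues other than $4$:
\[
m=5:\quad\begin{array}{c|cccc} i&0&2&3&4\\\hline \tau(i)&2&1&0&3\end{array}
\qquad\qquad
m=7:\quad\begin{array}{c|cccccc} i&0&2&3&4&5&6\\\hline \tau(i)&5&2&6&1&0&3\end{array}
\]
There are respectively four and twelve nontrivial APs avoiding $1$, and one checks that $\tau$ preserves none of them. For nonzero $t\in\Zm{p}$, define a permutation by
\[
\pi(i,x)=\begin{cases}
(\bar3,\ 1) & (i,x)=(1,0),\\
(4,\ 0) & (i,x)=(3,1),\\
(\tau(i),\ 0) & x=0,\ i\ne1,\\
(\bar\imath,\ c_i/x) & \text{otherwise.}
\end{cases}
\]
The special points are $A=(1,0)$, $B=(3,1)$ and the points with $x=y=0$, which we call \emph{central}.

To follow the rows we use two short lists, indexed by $r=0,1,\dots,m-1$:
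\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 & m=5 & m=7\\\hline
M(r)=\tfrac12\bigl(\overline{1-r}+\overline{1+r}\bigr) & 1,4,3,3,4 & 1,2,2,6,6,2,2\\
E(r)=2\cdot\overline{1+r}-\overline{1+2r} & 1,4,4,0,1 & 1,3,0,4,2,3,1
\end{array}
\]
Suppose that a preserved AP has two ordinary terms, and that its other term goes from row $i$ to row $j$. If $i\ne0$, write the common difference of the rows as $ir$. Then $ij=M(r)$ if that term is the middle, and $ij=E(r)$ if it is the first term. If $i=0$ and that term is the middle, then $j=0$.

\begin{lemma}\label{five-seven}
If $t(t-1)$ is a nonsquare and $t\notin\{4,\frac14,-2\}$, then $\pi$ is AP-destroying.
\end{lemma}

\begin{proof}
Suppose that a nontrivial AP is preserved. Its terms are distinct, since $mp$ is odd.

\case{1}No term is special. By Lemma \ref{invert}(a), the rows are not all equal. Since $M(r)=1$ only for $r=0$, the middle row must be $0$. The multipliers are therefore $(1,t,1)$, contrary to Lemma \ref{invert}(b).

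\case{2}Exactly one term is special. For both $A$ and $B$, the product $ij$ is $2$ when $m=5$ and $5$ when $m=7$. This value is in neither list, so the special term is central. It is not the middle term, because $\tau(0)\ne0$, and for $i\neq0$ the product $i\tau(i)$ lies in $\{0,2\}$ when $m=5$ and in $\{0,4\}$ when $m=7$, which are not values of $M$. So the values of $x$ are $(0,r,2r)$, and those of $y$ are $(0,c/r,c'/(2r))$ with $c,c'\in\{1,t\}$. This requires $c'=4c$, which is false.

\case{3}At least two terms are special, and one of these is central. Then two terms have $x=0$ or two have $y=0$, so the same holds for all three. The only noncentral point with $x=0$ is $A$, and the only one with $y=0$ is $B$. Hence two terms are central, and then so is the third. The rows now form a nontrivial AP preserved by $\tau$, a contradiction.

\case{4}The terms are $A$, $B$ and an ordinary point, in some order. At $A$ and $B$ we have $(x,y)=(0,1)$ and $(1,0)$. At the third term $(x,y)$ is therefore $(-1,2)$, $(2,-1)$ or $(\frac12,\frac12)$. Thus $xy$ is $-2$ or $\frac14$, and neither of these is $1$ or $t$.
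\end{proof}

\begin{lemma}\label{exist57}
Such a $t$ exists for every prime $p\ge11$.
\end{lemma}

\begin{proof}
Lemma \ref{count} gives at least five candidates, and at most three are forbidden.
\end{proof}

\section{AP-Destroying Permutations for the Small Orders}\label{secsmall}

Of the thirty small orders in Lemma \ref{reduce}, Section \ref{sec23} covers $10$, $15$ and $21$. The next lemma will cover nineteen more. It lets each of two digits detect the progressions in the other, much as in the two rounds of a Feistel cipher.

Call a set $X$ of integers \emph{AP-free modulo $N$} if $x_1-2x_2+x_3\equiv0\pmod N$ with $x_1,x_2,x_3\in X$ forces $x_1=x_2=x_3$.

\begin{lemma}\label{digits}
Let $n=ak$ and $b\mid k$. Let $X$ be a complete residue system modulo $a$ that is AP-free modulo $ab$. Let $\theta:\Zm{k}\to\Zm{n}$ be an AP-destroying map whose values are distinct modulo $k$ and satisfy $\theta(w)\equiv w\pmod b$. Then
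\[\pi(x+aw)=\theta(w)+kx\qquad(x\in X,\ w\in\Zm{k})\]
is an AP-destroying permutation of $\Zm{n}$.
\end{lemma}

\begin{proof}
Each element of $\Zm{n}$ is uniquely of the form $x+aw$. Its image modulo $k$ determines $w$, and the image then determines $x$, so $\pi$ is a permutation. Along a preserved AP we have
\[\Delta x+a\,\Delta w\equiv0,\qquad \Delta\theta+k\,\Delta x\equiv0\pmod n.\]
The second congruence gives $b\mid\Delta w$. The first then gives $ab\mid\Delta x$, so $x$ is constant. Now the values of $w$ form an AP preserved by $\theta$, so $w$ is constant.
\end{proof}

We take $X=X_a$ from the following list of complete residue systems modulo $a$:
\begin{gather*}
X_2=\{0,1\},\qquad X_3=\{0,1,5\},\qquad X_4=\{0,2,3,5\},\qquad X_5=\{0,1,3,7,9\},\\
X_6=\{0,1,3,4,11,14\},\qquad X_7=\{0,1,3,4,9,12,13\},\\
X_{10}=X_5\cup(X_5+25),\qquad X_{14}=X_7\cup(X_7+35).
\end{gather*}
(The set $X_7$ is part of the classical set of integers with no ternary digit $2$.) None of these contains a nontrivial AP of integers. For the last two, this is because the shift exceeds twice the largest element being shifted. Hence $X_a$ is AP-free modulo every $N>2\max X_a$.

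\begin{lemma}\label{nineteen}
The group $\Zm{n}$ has an AP-destroying permutation for the following $n$:
\begin{enumerate}
\item[(a)] $4,12,20,25,28,30,35,42,49,50,70,98$;
\item[(b)] $125,175,245,343$;
\item[(c)] $75,105,147$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part we apply Lemma \ref{digits}.

(a) Apart from $50$, these numbers are the products
\[ab=2\cdot2,\ 3\cdot4,\ 4\cdot5,\ 5\cdot5,\ 4\cdot7,\ 5\cdot6,\ 5\cdot7,\ 6\cdot7,\ 7\cdot7,\ 7\cdot10,\ 7\cdot14.\]
In each case both $X_a$ and $X_b$ are AP-free modulo $ab$. Take $k=b$, and let $\theta(w)$ be the representative of $w$ in $X_b$. For $50=5\cdot10$ do the same, replacing $X_{10}$ by
\[\{0,1,4,12,13,15,19,28,36,47\}.\]
Modulo $50$, the doubles of these ten numbers are distinct, and none is a sum of two different members. (Only the twenty pairs of equal parity need checking.)

(b) Here $n=ab^2$ with $a,b\in\{5,7\}$, and $X_a,X_b$ are AP-free modulo $ab$. Take $k=b^2$. The map $w\mapsto w+bw^2$ permutes $\Zm{b^2}$, with inverse $w\mapsto w-bw^2$. Let $\theta(w)$ be the unique integer $u+bz$, with $0\le u<b$ and $z\in X_b$, that is congruent to $w+bw^2$ modulo $b^2$. If $\theta$ preserves an AP with difference $r$, then reduction modulo $b^2$ gives $2br^2\equiv0$. So $b\mid r$, and $u$ is constant. Then $ab\mid\Delta z$, so $z$ is constant and the AP is trivial.

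(c) Here $n=3ab$ with $(a,b)=(5,5),(7,5)$ or $(7,7)$, and again $X_a,X_b$ are AP-free modulo $ab$. Take $k=3b$. Write elements of $\Zm{3b}$ as pairs $(i,z)$ with $i\in\Zm{3}$ and $z\in X_b$. Put $h(z)=0$ for $z\le4$ and $h(z)=1$ otherwise, and define $\theta$ with values in $\Zm{3}\times\Zm{ab}$ by
\[\theta(0,z)=(h(z),\ z-2b),\qquad \theta(i,z)=(i+h(z),\ z)\quad(i\ne0).\]
The values are distinct modulo $3b$ and congruent to $z$ modulo $b$. Along a preserved AP we have $3\mid\Delta h$, so $h$ is constant. The three values of $z$ therefore differ by at most $4$, and $|\Delta z|\le8$. If $i$ is constant, then $ab\mid\Delta z$ and the AP is trivial. Otherwise exactly one term has $i=0$, so $\Delta z\equiv2b$ or $-4b\pmod{ab}$. With $|\Delta z|\le8$, this leaves only $a=b=5$ and $\Delta z=5$. But neither $\{0,1,3\}$ nor $\{7,9\}$ contains a triple with $\Delta z=5$.
\end{proof}

Six of the remaining eight orders are small enough to display. Each line below lists $\pi(0),\pi(1),\dots,\pi(n-1)$. The line for $n=9$ is from \cite[Table 1]{HM}.
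\[
\begin{array}{r|l}
6&0,5,2,1,3,4\\
8&0,6,2,4,1,3,7,5\\
9&0,1,8,3,2,6,4,7,5\\
14&0,13,9,8,5,11,4,12,1,7,10,3,6,2\\
18&0,2,17,13,11,7,4,8,5,1,10,9,12,3,6,14,16,15\\
27&1,2,0,4,3,7,5,8,6,18,19,26,21,20,24,13,25,23,9,10,17,12,11,15,22,16,14
\end{array}
\]
To verify a line, one checks that $\pi(w-r)+\pi(w+r)\ne2\pi(w)$ in $\Zm{n}$ for all $w$ and all $1\le r\le n/2$. The longest line requires $351$ sums. For the permutation $\sigma$ of $\Zm{9}$, the same $36$ sums show that $\Delta\sigma$ never equals $2$ along an AP, as is also recorded in \cite{HM}. This settles the last two orders.

\begin{lemma}\label{nine}
The groups $\Zm{45}$ and $\Zm{63}$ have AP-destroying permutations.
\end{lemma}

\begin{proof}
For $p\in\{5,7\}$, define a permutation of $\Zm{9}\times\Zm{p}$ by
\[\pi(i,0)=(\sigma(i)+1,\ 0),\qquad \pi(i,x)=(\sigma(i),\ 1/x)\quad(x\ne0).\]
Consider a preserved AP. If none or all of its terms have $x=0$, then $\Delta\sigma=0$, so $i$ is constant. The AP is then trivial, by Lemma \ref{invert}(a) in the former case. Otherwise exactly one term has $x=0$. If it is the middle term, then $\Delta\sigma=2$, which is impossible. If it is an end, then $(0,1/r,1/(2r))$ is an AP for some $r\neq0$, which is impossible as $p\ne3$.
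\end{proof}

\section{Conclusion}

Every case in Lemma \ref{reduce} has now been treated. The primes are covered by Theorem \ref{prime}, the orders $2p$ and $3p$ by Lemmas \ref{two-three} and \ref{exist23}, the orders $5p$ and $7p$ by Lemmas \ref{five-seven} and \ref{exist57}, and the thirty small orders by Section \ref{secsmall}. This proves Theorem \ref{main}.

Point counting on curves and machine computation now enter only through Theorem \ref{prime}. An elementary proof of that theorem would remove them from Hegarty's conjecture altogether.

\end{document}
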